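# The sharp regularity threshold for invariant manifolds of random and stochastic PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caraballo, Duan, Lu and Schmalfuß constructed pseudo-stable and pseudo-unstable manifolds under a Hölder condition on the nonlinearity. We replace the Hölder modulus by a general modulus $m$ and determine which moduli work. For stochastic PDEs with commuting self-adjoint linear noise, the theorem holds if and only if $\int_0^1 m(r)^\kappa\,dr/r<\infty$, where $\kappa$ is an explicit function of the spectrum and the noise. Thus logarithmic moduli can suffice, while the stable manifold theorem is false for stochastic differential equations with $C^1$ drift. Over the class of all tempered dichotomies, the Hölder condition is necessary.

## 1. Setting and results

### 1.1 Setting

Let $(\Omega,\mathcal F,\mathbb P,(\theta_t)_{t\in\mathbb R})$ be an ergodic metric dynamical system and $E$ a separable Banach space. For a random variable $K$ we write $K(t)=K(\theta_t\omega)$.

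A function $N\ge0$ on $\mathbb R$ is *subexponential* if $\sup_t e^{-a|t|}N(t)<\infty$ for all $a>0$. A random variable is *tempered* if its paths are almost surely subexponential, and *tempered from below* if its reciprocal is tempered. The letter $N$ denotes subexponential functions $\ge1$, which may depend on $\omega$ and change from line to line.

Let $U$ be a strongly measurable linear cocycle on $E$, with $U(t,s):=U(t-s,\theta_s\omega)$ strongly continuous on $\{t\ge s\}$. We consider continuous solutions of
$$u(t)=U(t,s)u(s)+\int_s^tU(t,\tau)F(\theta_\tau\omega,u(\tau))\,d\tau,\qquad t\ge s. \tag{1}$$

**Hypothesis (A).** There are complementary projections $\Pi^s,\Pi^u$ commuting with $U$, with ranges $E^s,E^u$, and $U$ is invertible along $E^u$. The Green function
$$G(t,s)=U(t,s)\Pi^s(s)\quad(t\ge s),\qquad G(t,s)=-U(t,s)\Pi^u(s)\quad(t<s)$$
is strongly measurable. For some $\beta<\alpha$ and some tempered $K\ge1$,
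$$\|G(t,s)\|\le K(s)e^{\beta(t-s)}\quad(t\ge s),\qquad \|G(t,s)\|\le K(s)e^{\alpha(t-s)}\quad(t<s).$$

A *modulus* is a bounded, continuous, concave, nondecreasing function $m$ on $[0,\infty)$ that vanishes exactly at $0$.

**Hypothesis (B$_m$).** $F$ is measurable, $F(\omega,0)=0$, and
$$\operatorname{Lip}\big(F(\omega,\cdot)|_{\{|u|\le r\}}\big)\le B(\omega)\,m(r)\qquad(0<r\le\rho_0(\omega)),$$
where $B$ is tempered and $\rho_0$ is tempered from below.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$, $\chi=0$ on $[2,\infty)$ and $|\chi'|\le2$. The *cut-off equation* is (1) with $F$ replaced by $F_\rho=\chi(|u|/\rho)F$.

**Property (IM$_\gamma$).** There are a radius $\rho\le\rho_0/2$, tempered from below, and a tempered $C$ such that, almost surely:

- For each $\xi\in E^u$, the cut-off equation has exactly one solution $u_\xi$ on $(-\infty,0]$ with $\Pi^uu_\xi(0)=\xi$ and $\sup_t e^{-\gamma t}|u_\xi(t)|<\infty$. It depends measurably on $\omega$, and
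$$|u_\xi(t)-u_{\xi'}(t)|\le C(\omega)e^{\gamma t}|\xi-\xi'|.$$
- The same holds for $\xi\in E^s$ on $[0,\infty)$, with $\Pi^s$ in place of $\Pi^u$.

The points $u_\xi(0)$ then form invariant Lipschitz graphs over $E^u$ and $E^s$. These are the pseudo-unstable and pseudo-stable manifolds.

Temperedness of $\rho$ ties these graphs to the original equation. For $\gamma\ne0$ and $\delta>0$, put
$$W_\delta(\omega)=\{u(0):\ u\text{ solves (1) and }|u(t)|\le\delta e^{\gamma t}\text{ on the half-line }\gamma t\le0\}.$$
This is a local stable set if $\gamma<0$ and a local unstable set if $\gamma>0$. Call it a *graph near $0$* if every small $\xi\in E^s$ (respectively $E^u$) is the projection of exactly one of its points.

Under (IM$_\gamma$), the set $W_\delta$ is a graph near $0$ for all small $\delta$. Indeed, for small $\delta$ we have $\delta e^{\gamma t}\le\rho(t)$ on the half-line. Hence $W_\delta$ lies in the invariant graph and contains its part over $|\xi|\le\delta/C$.

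### 1.2 Previous results

The main theorems of Caraballo–Duan–Lu–Schmalfuß [5, Theorems 4.1 and 4.2] give (IM$_\gamma$) in Hilbert space, with $\gamma=(\alpha+\beta)/2$. They assume (A) and (B$_m$) with $m(r)=r^\vartheta$ near $0$, for some $\vartheta\in(0,1]$.

Hölder or higher regularity is also assumed by Ruelle [16], Mohammed–Scheutzow [13], Mohammed–Zhang–Zhao [14], Lian–Lu [12] and Ghani Varzaneh–Riedel [10, 11]. For example, [11] allows a general modulus in its notation but requires it to be $O(r^\vartheta)$. Recent work extends the class of equations, for instance to singular SPDEs [9]. Bento–Vilarinho [2] allow general dichotomy bounds. Their corollary for tempered dichotomies requires a Lipschitz constant that is integrable along entire orbits.

For diffeomorphisms, Pugh [15] and Bonatti–Crovisier–Shinohara [3] showed that $C^1$ regularity is insufficient. Positive results in $C^1$ or $C^{1+\mathrm{Dini}}$ regularity use additional structure, such as a dominated splitting [1, 8]; see also [4]. The splittings in Theorem 1 below are not dominated. I know of no earlier necessary and sufficient condition on the modulus for nondominated systems.

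### 1.3 New results

Let $\theta$ be the Wiener shift on $\Omega=C_0(\mathbb R,\mathbb R^d)$. On a Hilbert space $E$, consider the equation of [5, Section 5]:
$$du=(-Au+f(u))\,dt+\sum_{l=1}^dD_lu\circ d\omega_l. \tag{2}$$
Assume that, in an orthonormal basis,
$$-Ae_n=\mu_ne_n,\qquad D_le_n=\sigma_{n,l}e_n.$$
Here the vectors $\sigma_n\in\mathbb R^d$ are bounded, $\mu_1\ge\mu_2\ge\cdots$, and $\mu_n\to-\infty$ if $\dim E=\infty$. The pathwise mild form of (2) is (1), with $F=f$ and
$$U(t,s)e_n=e^{S_n(t)-S_n(s)}e_n,\qquad S_n(t)=\mu_nt+\sigma_n\cdot\omega(t).$$
Fix a gap $\mu_k>\mu_{k+1}$. Let $E^u=\operatorname{span}(e_1,\dots,e_k)$ and $E^s=(E^u)^\perp$. Assume that the $\sigma_n$ are not all equal, and put
$$\kappa=\min_{i\le k<j}\frac{4(\mu_i-\mu_j)}{|\sigma_i-\sigma_j|^2}\in(0,\infty).$$

**Theorem 1 (exact threshold).** Let $m$ be a modulus.

**(a)** Suppose that
$$\int_0^1m(r)^\kappa\,\frac{dr}r<\infty. \tag{3}$$
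Then (2) has property (IM$_\gamma$) for every $\gamma\in(\mu_{k+1},\mu_k)$ and every $f$ with $f(0)=0$ and $\operatorname{Lip}(f|_{\{|u|\le r\}})=O(m(r))$ as $r\to0$.

**(b)** Suppose that the integral diverges. Then there is a globally Lipschitz $C^1$ map $f$ with
$$f(0)=0,\qquad Df(0)=0,\qquad\|Df(u)-Df(v)\|\le C\,m(|u-v|)$$
such that, for each nonzero $\gamma\in(\mu_{k+1},\mu_k)$, almost surely no $W_\delta$ is a graph near $0$. In particular, (IM$_\gamma$) fails.

Three consequences are immediate:

- The modulus $(\log 1/r)^{-p}$ suffices exactly when $p>1/\kappa$.
- The Dini condition suffices exactly when $\kappa\ge1$.
- $C^1$ regularity alone does not suffice, even in dimension two.

Part (a) is a case of a Banach space theorem. Let $I,J$ be finite nonempty disjoint sets, and let $S_n(t)=\mu_nt+\sigma_n\cdot\omega(t)$ for $n\in I\cup J$, with $\max_J\mu_j<\min_I\mu_i$. Put
$$\Gamma(t,s)=\sum_{j\in J}e^{S_j(t)-S_j(s)}\quad(t\ge s),\qquad \Gamma(t,s)=\sum_{i\in I}e^{S_i(t)-S_i(s)}\quad(t<s).$$
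Define $\kappa$ as above, with the minimum taken over $I\times J$, and assume it is finite.

**Theorem 2.** Suppose that $U$ has a splitting as in (A) with $\|G(t,s)\|\le M\,\Gamma(t,s)$ for a constant $M$. Assume (B$_m$) with $B$ constant, and assume (3). Then (IM$_\gamma$) holds for all $\gamma\in(\max_J\mu_j,\min_I\mu_i)$.

This also yields logarithmic moduli for commuting $D_l$ that are not self-adjoint (Corollary 8). The last theorem settles the question when only (A) is known.

**Theorem 3 (general dichotomies).**

**(a)** Assume (A) and (B$_m$). Suppose that almost surely $K(t)B(t)m(e^{-a|t|})\to0$ as $|t|\to\infty$, for every $a>0$. Then (IM$_\gamma$) holds for all $\gamma\in(\beta,\alpha)$. The condition is automatic if $m(r)=O(r^\vartheta)$ for some $\vartheta>0$.

**(b)** Suppose that $m$ is not $O(r^\vartheta)$ for any $\vartheta>0$. Then there is a planar random differential equation with bounded linear coefficients that satisfies (A) and (B$_m$) and has the following property. For each nonzero $\gamma\in(\beta,\alpha)$, almost surely no $W_\delta$ is a graph near $0$.

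Theorem 3(a) is what the classical argument gives, and it contains the theorems of [5]. It cannot give Theorem 1: adding a common vector to all the $\sigma_n$ leaves $\kappa$ unchanged, but makes the power tail of $K$ arbitrarily heavy. We instead replace the weight $e^{\gamma t}$ by random weights built from a Riccati system. For a single pair of modes, $\kappa$ corresponds to the Derrida–Hilhorst exponent of products of $2\times2$ random matrices [7, 6]. No exact threshold is claimed for noncommuting noise.

## 2. The Lyapunov–Perron method with two weights

Assume (A) and fix $\gamma\in(\beta,\alpha)$. Call a bounded random variable $\ell>0$ *admissible* if there are $\gamma_-<\gamma<\gamma_+$ and, almost surely, continuous functions $w_\pm>0$ on $\mathbb R$ such that
$$\int_{\mathbb R}\|G(t,s)\|\,\ell(s)w_\pm(s)\,ds\le\tfrac12w_\pm(t)\qquad(t\in\mathbb R), \tag{4}$$
$$\|G(t,s)\|\le N(s)\frac{w_\pm(t)}{w_\pm(s)},\qquad\frac{w_\pm(t)}{w_\pm(s)}\le N(s)e^{\gamma_\pm(t-s)}. \tag{5}$$
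Inequality (4) is required for both signs. In (5), the sign is $+$ for $t<s$ and $-$ for $t\ge s$.

**Proposition 4.** Assume (A) and (B$_m$), and let $\ell$ be admissible. Suppose that almost surely $1/\ell(t)$ is locally bounded and, for each $a>0$,
$$5B(t)\,m(e^{-a|t|})\le\ell(t)\quad\text{for all large }|t|. \tag{6}$$
Then (IM$_\gamma$) holds.

*Proof.* Let $\rho$ be the largest number $2^{-n}$, $n\ge0$, with $2\rho\le\rho_0$ and $5Bm(2\rho)\le\ell$. Its paths are locally bounded away from zero. By (6), $\rho(t)\ge\frac14\min(\rho_0(t),e^{-a|t|})$ for large $|t|$. Hence $\rho$ is tempered from below. The map $g(t,u)=F_\rho(\theta_t\omega,u)$ has Lipschitz constant at most $5B(t)m(2\rho(t))\le\ell(t)$.

We treat $E^u$, following the scheme of [5]. By (5), there are constants $C,C'$ depending on $\omega$ such that
$$w_+(t)\le Ce^{\gamma t}\le C'w_-(t)\qquad(t\le0). \tag{7}$$
A continuous function $u=O(e^{\gamma t})$ on $(-\infty,0]$ solves the cut-off equation with $\Pi^uu(0)=\xi$ if and only if
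$$u(t)=U(t,0)\xi+\int_{-\infty}^0G(t,s)g(s,u(s))\,ds. \tag{8}$$
To see this, project the variation of constants formula onto $E^u$ on $[t,0]$ and onto $E^s$ on $[t_0,t]$, and let $t_0\to-\infty$. The term $G(t,t_0)u(t_0)$ tends to zero by (A), and the integral converges by (4) and (7). The converse follows by substitution.

By (4) and (5), the right side of (8) is a $\frac12$-contraction on each of the two spaces of continuous functions with norms $\sup|u|/w_+$ and $\sup|u|/w_-$. By (7), the first space gives existence in the class $O(e^{\gamma t})$, and the second gives uniqueness. Moreover,
$$|u_\xi(t)-u_{\xi'}(t)|\le2N(0)\frac{w_+(t)}{w_+(0)}|\xi-\xi'|\le2N(0)^2e^{\gamma t}|\xi-\xi'|.$$
The Picard iterates starting from zero are measurable in $\omega$. Hence so are $u_\xi$ and the best constant $C(\omega)$. Shifting the weights gives the same conclusions at every $\theta_\tau\omega$, with $C(\theta_\tau\omega)\le2N(\tau)^2$. So $C$ is tempered.

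For $E^s$, integrate over $[0,\infty)$ in (8) and exchange the roles of $w_+$ and $w_-$. ∎

*Proof of Theorem 3(a).* Take $\beta<\gamma_-<\gamma<\gamma_+<\alpha$, $w_\pm(t)=e^{\gamma_\pm t}$, and $\ell=c/K$ with $c>0$ small. Then (4), (5) and (6) hold. ∎

## 3. Two Brownian estimates

Let
$$H_p(t)=-\Delta_pt+\sigma_p\cdot\omega(t),\qquad\Delta_p>0,$$
be a finite family. Put $\psi_p(q)=\frac12|\sigma_p|^2q^2-\Delta_pq$, so that $\mathbb Ee^{qH_p(t)}=e^{t\psi_p(q)}$ for $t\ge0$.

The equation $dY_p=Y_p\circ dH_p+g_p\,dt$ is understood pathwise, as $(e^{-H_p}Y_p)'=e^{-H_p}g_p$. For solution vectors of such systems, $|\cdot|$ is the $\ell^1$ norm and $\|\cdot\|$ is the induced matrix norm. We use the comparison principle for cooperative ordinary differential systems.

**Lemma 5.** There are $\lambda,c,q>0$ such that the propagator $\Phi(t,s)$ of
$$dY_p=Y_p\circ dH_p+\lambda\sum_{p'}Y_{p'}\,dt$$
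satisfies $\mathbb EQ^q<\infty$, where
$$Q=\sup_{0\le s\le1,\ t\ge s}e^{c(t-s)}\|\Phi(t,s)\|.$$
In particular, almost surely $\|\Phi(t,s)\|\le N(s)e^{-c(t-s)}$ for all $t\ge s$.

*Proof.* Choose $q\in(0,1]$ with $\psi_p(q)<0$ for all $p$. Then choose $T\ge1$ with $\sum_pe^{T\psi_p(q)}<\frac12$. Both $\Phi(t,0)$ and its inverse solve linear SDEs with constant coefficients. Hence $\sup_{0\le s\le t\le T}\|\Phi(t,s)\|$ has all moments.

As $\lambda\downarrow0$, the matrix $\Phi(T,0)$ decreases entrywise to $\operatorname{diag}(e^{H_p(T)})$. We can therefore fix $\lambda>0$ with $\mathbb E\|\Phi(T,0)\|^q\le\frac12$.

By independence of increments, the supremum of $\|\Phi(t,s)\|^q$ over $s\in[0,1]$, $t\ge s$, $t\in[nT,(n+1)T]$ has expectation at most $C2^{-n}$. Summing over $n$ gives the moment bound for small $c$. By Borel–Cantelli, $Q(\theta_n\omega)$ grows at most polynomially in $|n|$, which gives the last assertion. ∎

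The next lemma produces the exact exponent, with no logarithmic loss. Assume that $\kappa=\min_p4\Delta_p/|\sigma_p|^2$ is finite.

**Lemma 6.** There is $\eta_0>0$ with the following property. For $0<\varepsilon\le\eta\le\eta_0$, let $Y$ solve
$$dY_p=Y_p\circ dH_p+(\varepsilon+|Y|)^2dt \tag{9}$$
with $Y(0)=0$, and let $\tau$ be the first time that $|Y|=\eta$. Then
$$\mathbb P(\tau\le T)\le C_\eta(1+T)\,\varepsilon^\kappa\qquad(T\ge0).$$

*Proof.* Put $\nu=\kappa/2$, $a=\min(1,\nu)/4$ and $\delta=\varepsilon^2$. Define
$$g=\delta+\sum_pY_p^2,\qquad X_p=Y_p+g,\qquad v_p=g/X_p\le1,\qquad \bar X=\max_pX_p.$$
We work up to time $\tau$ and take $\eta_0\le\frac12$, so that $\delta\le X_p\le2\eta\le1$. The constants below do not depend on $\varepsilon$ or $\eta$.

We have $(\varepsilon+|Y|)^2\le Cg$. By Itô's formula, the drift and diffusion coefficients of $g$ are $O(g)$. Therefore
$$dX_p=X_p\big[(\psi_p(1)+O(v_p))\,dt+(\sigma_p+O(v_p))\cdot d\omega\big].$$
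For each fixed $q$, the Itô drift of $X_p^q$ is thus $(\psi_p(q)+O(v_p))X_p^q$.

Let $P_0=\{p:\psi_p(\nu)=0\}$, and set
$$V=\sum_p\big(X_p^\nu+\delta^aX_p^{\nu-a}\big)-\sum_{p\in P_0}X_p^{\nu+a}.$$
We have $\psi_p(\nu-a)<0$ for all $p$. Also $\psi_p(\nu)<0$ for $p\notin P_0$, and $\psi_p(\nu+a)>0$ for $p\in P_0$. Since $\delta\le X_p\le1$, the drift of $V$ is at most
$$-c\sum_p\big(\delta^aX_p^{\nu-a}+X_p^{\nu+a}\big)+C\sum_pv_pX_p^\nu. \tag{10}$$
From $v_p\le v_p^{2a}$, $g\le\delta+C\bar X^2$ and $\nu>2a$, we obtain
$$v_pX_p^\nu\le\delta^{2a}X_p^{\nu-2a}+C\bar X^{\nu+2a}.$$
The last term is at most $C(2\eta_0)^a\bar X^{\nu+a}$. For small $\eta_0$ it is absorbed by the negative part of (10). For the other term, distinguishing the cases $X_p\ge L\delta$ and $X_p<L\delta$ gives
$$\delta^{2a}X_p^{\nu-2a}\le L^{-a}\delta^aX_p^{\nu-a}+L^{\nu-2a}\delta^\nu.$$
Taking $L$ large, we conclude that the drift of $V$ is at most $C\delta^\nu$.

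Since $V(0)\le C\delta^\nu$, optional stopping gives $\mathbb EV(T\wedge\tau)\le C(1+T)\delta^\nu$. Decrease $\eta_0$ so that $(2\eta_0)^a\le\frac12$. Then $V\ge\frac12\sum_pX_p^\nu$, so $V\ge0$ up to time $\tau$ and $V(\tau)\ge c\eta^\nu$. As $\delta^\nu=\varepsilon^\kappa$, the lemma follows. ∎

## 4. Sufficiency

### 4.1 A global solution of the Riccati system

Keep the notation of Section 3. Put $b=2/\kappa$ and $\Lambda=2^b$.

**Proposition 7.** Let $0<\eta\le\eta_0$ satisfy $6\Lambda^2\eta\le\lambda$. There is a random variable $\varepsilon\in(0,\eta]$ with continuous paths such that:

1. For each nonincreasing $\varphi:[0,\infty)\to[0,\infty)$ with $\int_0^\infty\varphi^\kappa<\infty$, almost surely $\varepsilon(t)\ge\varphi(|t|)$ for all large $|t|$.
2. Almost surely, the system
$$dZ_p=Z_p\circ dH_p+\varepsilon(t)(1+|Z|)^2dt \tag{11}$$
has a nonnegative solution on all of $\mathbb R$ with $\varepsilon|Z|\le3\eta$.

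*Proof.* **Definition of $\varepsilon$.** For $R\ge1$, call the pair $(t,R)$ *good* if both of the following hold.

- The solution of (9) with parameter $\Lambda R^{-b}$, started from $0$ at time $t-R$, satisfies $|Y|\le\eta$ on $[t-R,t]$.
- $\|\Phi(t,t-R)\|\le1/(3\Lambda^2)$.

Fix $R_0\ge1$ with $R_0^{-b}\le\eta$. With the convention $\sup\emptyset=0$, define
$$R_1(\omega)=R_0+\sup\{R\ge1:(0,R)\text{ is not good}\},$$
$$R_*(\omega)=\sup_{s\in\mathbb R}\big(R_1(\theta_s\omega)-|s|/2\big),\qquad\varepsilon=R_*^{-b}.$$
Failure to be good is an open condition on $\omega$. Hence $R_1$ and $R_*$ are lower semicontinuous, and so measurable. When $R_*$ is finite, the path $R_*(t)$ is $\frac12$-Lipschitz and every pair $(t,R_*(t))$ is good.

**Finiteness and assertion 1.** Put
$$T_n=2^{n+3}+2\sup\{t\ge0:\varphi(t)>2^{-(n+2)b}\}.$$
This sequence is increasing. Since $b\kappa=2$ and $\int\varphi^\kappa<\infty$, we have $\sum_n4^{-n}T_n<\infty$.

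For large $n$, the probability that some pair $(t,R)$ with $|t|\le T_n$ and $2^n\le R\le2^{n+1}$ is not good is at most $C4^{-n}T_n$. There are two conditions to check.

- All the relevant solutions of (9) are dominated by the one with parameter $\Lambda2^{-nb}$ started at time $-2T_n$. Lemma 6 gives the bound for the first condition.
- Failure of the second condition forces $Q(\theta_l\omega)\ge e^{c2^n}/(3\Lambda^2)$ for some integer $|l|\le2T_n$. Lemma 5 and Markov's inequality give the bound.

By Borel–Cantelli and the monotonicity of $T_n$, almost surely $R_1\le R_0+2^n$ on $[-T_n,T_n]$ for all large $n$.

Let $n$ be large and $|t|\le T_n/2$. If $T_{l-1}<|s|\le T_l$ with $l>n$, then $|s-t|\ge T_{l-1}/2\ge2^{l+1}$, and so $R_1(s)-|s-t|/2\le R_0$. It follows that
$$R_*(t)\le R_0+2^n\le2^{n+1}\qquad(|t|\le T_n/2).$$
Taking $\varphi=0$ shows that $R_*$ is almost surely finite. For general $\varphi$ and $T_{n-1}/2<|t|\le T_n/2$, we get
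$$\varphi(|t|)\le2^{-(n+1)b}\le\varepsilon(t).$$

**Assertion 2.** Start (11) from zero at time $t_0$. Suppose that there is a first time $t$ with $\varepsilon(t)|Z(t)|=3\eta$. Put
$$R=R_*(t),\qquad\bar\varepsilon=\Lambda\varepsilon(t),\qquad s_0=\max(t_0,t-R),\qquad X=\bar\varepsilon Z.$$
On $[t-R,t]$ we have $\Lambda^{-1}\varepsilon(t)\le\varepsilon(s)\le\bar\varepsilon$. So on $[s_0,t]$ we have $|X|\le3\Lambda^2\eta$, and $X$ is a subsolution of (9) with parameter $\bar\varepsilon$.

Let $Y$ be the solution appearing in the definition of the good pair $(t,R)$. On $[s_0,t]$,
$$(\bar\varepsilon+|X|)^2-(\bar\varepsilon+|Y|)^2\le6\Lambda^2\eta\,|(X-Y)^+|\le\lambda\,|(X-Y)^+|.$$
Comparison gives $(X-Y)^+(t)\le\Phi(t,s_0)X(s_0)$. The right side vanishes if $s_0=t_0$. Otherwise its norm is at most $\eta$, because $(t,R)$ is good. Thus $|X(t)|\le2\eta$, which contradicts $|X(t)|=3\Lambda\eta$.

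Hence the solution exists on $[t_0,\infty)$ and satisfies $\varepsilon|Z|<3\eta$. As $t_0\to-\infty$, these solutions increase to the required solution on $\mathbb R$. ∎

### 4.2 Proof of Theorem 2

Almost surely $\omega(t)=o(|t|)$. Therefore
$$\sup_t\big(C|\omega(t)-\omega(s)|-c|t-s|\big)=o(|s|)\qquad\text{for all }C,c>0.$$
So (A) holds whenever $\max_J\mu_j<\beta<\gamma<\alpha<\min_I\mu_i$.

Fix $\gamma_+\in(\gamma,\min_I\mu_i)$. The processes $\tau\mapsto S_i(-\tau)+\gamma_+\tau$, $i\in I$, have negative drifts. Let $\lambda',c'$ be their constants from Lemma 5. Apply Proposition 7 to the family
$$H_{ij}=S_j-S_i,\qquad(i,j)\in I\times J,$$
with $\eta$ so small that also $4\eta\le\lambda'$. Put $z_i=1+\sum_jZ_{ij}$, so that $\varepsilon z_i\le4\eta$.

**The weight.** Consider the linear system
$$dx_i=x_i\circ dS_i-\varepsilon w\,dt\quad(i\in I),\qquad w=\sum_iz_ix_i. \tag{12}$$
It is cooperative in backward time. Solve backward from $(1,\dots,1)$ at time $n$, normalize so that $|x(0)|=1$, and take a subsequential limit as $n\to\infty$. This gives a nonzero nonnegative solution on $\mathbb R$. Its weight $w$ is continuous and positive.

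Put $y_j=\sum_iZ_{ij}x_i\ge0$, so that $w=|x|+|y|$. By (11) and (12),
$$dy_j=y_j\circ dS_j+\varepsilon\Big[(1+|Z|)^2|x|-w\sum_iZ_{ij}\Big]dt.$$
Since $w\le(1+|Z|)|x|$, the bracket is at least $w$. Variation of constants and positivity give
$$x_i(t)\ge\int_t^\infty e^{S_i(t)-S_i(s)}\varepsilon w\,ds,\qquad y_j(t)\ge\int_{-\infty}^te^{S_j(t)-S_j(s)}\varepsilon w\,ds. \tag{13}$$
Summing over $i$ and $j$, we obtain
$$\int_{\mathbb R}\Gamma(t,s)\,\varepsilon(s)w(s)\,ds\le w(t). \tag{14}$$

**Growth of the weight.** Compare $e^{\gamma_+\tau}x(-\tau)$ with the linear system of Lemma 5, using $\varepsilon z_i\le\lambda'$. This gives
$$|x(t)|\le N(s)e^{(\gamma_++c')(t-s)}|x(s)|\qquad(t\le s). \tag{15}$$
Proposition 7(1) with $\varphi(t)=(1+t)^{-b}$ gives $1/\varepsilon(t)\le C(\omega)(1+|t|)^b$. Since $1\le z_i\le4\eta/\varepsilon$,
$$|x(t)|\le w(t)\le C(\omega)(1+|t|)^b|x(t)|. \tag{16}$$
Now use $1+|t|\le(1+|s|)(1+|t-s|)$ and the spare factor $e^{c'(t-s)}$ in (15). We get
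$$w(t)/w(s)\le N(s)e^{\gamma_+(t-s)}\qquad(t\le s).$$

Next, (13), (15), (16), the bound on $1/\varepsilon$ and $\omega(t)=o(|t|)$ give
$$x_i(s)\ge\int_s^{s+1}e^{S_i(s)-S_i(\tau)}\varepsilon(\tau)|x(\tau)|\,d\tau\ge\frac{w(s)}{N(s)}.$$
By (12), $x_i(t)\ge e^{S_i(t)-S_i(s)}x_i(s)$ for $t<s$. Summing over $i$ gives $\Gamma(t,s)\le N(s)w(t)/w(s)$ for $t<s$. Thus $w_+:=w$ satisfies (5).

**The second weight.** Repeat the construction for the processes $S_n(-t)$, with $I$ and $J$ exchanged and $\gamma$ replaced by $-\gamma$. The exponent $\kappa$ is unchanged. Reversing time again gives a random variable $\hat\varepsilon$ satisfying Proposition 7(1), and a weight $w_-$. This weight satisfies (14) with $\hat\varepsilon$, and it satisfies (5) for some $\gamma_-<\gamma$.

Consequently $\ell=\min(\varepsilon,\hat\varepsilon)/(2M)$ is admissible and has continuous paths. For rational $a>0$, apply Proposition 7(1) to $\varphi(t)=10MB\,m(e^{-at})$. This is allowed because
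$$\int_0^\infty m(e^{-at})^\kappa\,dt=\frac1a\int_0^1m(r)^\kappa\,\frac{dr}r<\infty.$$
We obtain (6), and Proposition 4 completes the proof. ∎

### 4.3 Proof of Theorem 1(a)

In finite dimension, Theorem 2 applies directly. In infinite dimension, let $L=\max_l\|D_l\|$. For $t\ge s$, the norm of $U(t,s)$ on the modes $n>n_0$ is at most
$$\sum_{v\in\{-L,L\}^d}\exp\big(\mu_{n_0}(t-s)+v\cdot(\omega(t)-\omega(s))\big). \tag{17}$$
Take $I=\{1,\dots,k\}$. Let $J$ consist of the modes $k+1,\dots,n_0$ and the $2^d$ processes in (17). Since $\mu_{n_0}\to-\infty$, this finite family has exponent exactly $\kappa$ when $n_0$ is large. Apply Theorem 2. ∎

**Corollary 8.** In (2), let the $D_l$ be any bounded operators commuting with $A$ and with each other, as in [5]. Define $\kappa\in(0,\infty]$ as before, taking for the $\sigma_n$ the real parts of the joint eigenvalues of $(D_1,\dots,D_d)$ on the eigenspaces of $A$. If $\int_0^1m(r)^{\kappa'}dr/r<\infty$ for some $0<\kappa'<\kappa$, then the conclusion of Theorem 1(a) holds.

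*Proof.* Here $U(t,s)=e^{-A(t-s)}e^{D\cdot(\omega(t)-\omega(s))}$. The bound (17) remains valid when $\mu_{n_0}>\mu_{n_0+1}$. On each of the finitely many remaining eigenspaces, for any $\delta>0$,
$$\|e^{D\cdot h}\|\le C(1+|h|)^C\max_\sigma e^{\sigma\cdot h}\le C_\delta\sum_\sigma\sum_{v\in\{-\delta,\delta\}^d}e^{(\sigma+v)\cdot h}.$$
For large $n_0$ and small $\delta$, the resulting family has a finite exponent greater than $\kappa'$. Since $m$ is bounded, Theorem 2 applies. ∎

## 5. Necessity

### 5.1 A rotating nonlinearity

Let $\chi_0$ be a smooth probability density supported in $(0,1)$, and put
$$\tilde m(r)=\int m(re^{-s})\chi_0(s)\,ds.$$
This function is smooth for $r>0$. Concavity and monotonicity of $m$ give
$$m/e\le\tilde m\le m,\qquad r|\tilde m'|+r^2|\tilde m''|\le Cm.$$
On $\mathbb R^2$ define
$$f_0(x,y)=\tilde m(r)(-y,x),\qquad r=\sqrt{x^2+y^2}.$$
Then $f_0$ is $C^1$, with $\|Df_0\|\le Cm(r)$ and, for $r>0$, $\|D^2f_0\|\le Cm(r)/r$. It follows that
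$$\|Df_0(u)-Df_0(v)\|\le Cm(|u-v|).$$
Indeed, if $|u-v|\ge\frac12\max(|u|,|v|)$, use the first bound. Otherwise use the second, together with the fact that $m(r)/r$ is nonincreasing.

Let $S,S'$ be real additive cocycles over $\theta$ with continuous paths. Put $H=S'-S$ and consider
$$dx=x\circ dS-\tilde m(r)y\,dt,\qquad dy=y\circ dS'+\tilde m(r)x\,dt. \tag{18}$$
Here $E^u$ is the $x$-axis and $E^s$ is the $y$-axis.

**Lemma 9.** Suppose that, almost surely, $H(t)\to-\infty$ as $t\to\infty$, and every nonzero solution of (18) admits times $s_n\to\infty$ and $t_n\ge s_n+1$ with
$$\Big(\int_{s_n}^{s_n+1}\tilde m(r)e^{-H}dt\Big)\Big(\int_{t_n}^{t_n+1}\tilde m(r)e^{H}dt\Big)\ge1. \tag{19}$$
Then for each $\gamma<0$, almost surely no $W_\delta$ is a graph near $0$.

*Proof.* **Every nonzero solution rotates infinitely often.** We use a Prüfer angle. Let $\Theta$ be a continuous argument of $(e^{-S}x,e^{-S'}y)$, a vector lying in the same quadrant as $(x,y)$. Then
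$$\dot\Theta=\tilde m(r)\big(e^{-H}\cos^2\Theta+e^H\sin^2\Theta\big)>0. \tag{20}$$
Suppose that $\Theta$ is bounded as $t\to\infty$. Then $z=\tan\Theta$ is finite for all large $t$, and
$$\dot z=\tilde m(r)(e^{-H}+e^Hz^2).$$
Write $P_n$ and $P_n'$ for the two integrals in (19). Since $P_n'\to0$, we have $P_n\to\infty$, so $z$ is eventually positive.

For large $n$, integrating $\dot z$ gives $z(t_n)>P_n$. Integrating the derivative of $-1/z$ over $[t_n,t_n+1]$ gives $1/z(t_n)>P_n'$. Together these contradict (19). Hence $\Theta(t)\to\infty$.

**Rotation excludes a graph.** Let $\Omega_{\delta'}$ be the event that $W_{\delta'}$ meets the $x$-axis only at $0$. It is measurable, by continuous dependence on initial data and exhaustion of the punctured axis by compact sets. By Poincaré recurrence, outside a null set we have the following for all rational $\delta'>0$: if $\omega\in\Omega_{\delta'}$, then $\theta_n\omega\in\Omega_{\delta'}$ for infinitely many $n\in\mathbb N$.

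Fix $\omega$ outside all the exceptional sets, and suppose that $W_\delta(\omega)$ is a graph near $0$. Its only point over $0$ is $0$. Thus $\omega\in\Omega_{\delta'}$ for a rational $\delta'<\delta$. Since $W_\delta$ is compact, the graph is continuous. Write it as $v(y)=(h(y),y)$ for $0\le y\le y_0$, with $v(0)=0$.

For $y>0$, let $\Theta(t,y)$ be the angle of the solution starting at $v(y)$, chosen with $\Theta(0,y)\in(0,\pi)$. It is continuous in $y$.

Take any $n$ with $\theta_n\omega\in\Omega_{\delta'}$ and $\delta e^{\gamma n}\le\delta'$. At time $n$, these solutions are nonzero points of $W_{\delta'}(\theta_n\omega)$. Hence $\Theta(n,y)\notin\pi\mathbb Z$ for all $0<y\le y_0$.

By (20), $\Theta(n,y)-\Theta(0,y)\to0$ as $y\to0$. Continuity in $y$ now forces $\Theta(n,y_0)<2\pi$. This holds for arbitrarily large $n$, contradicting the first step. ∎

The substitution $(x,y)(t)\mapsto(y,x)(-t)$ preserves the form of (18) and replaces $H(t)$ by $-H(-t)$. So the case $\gamma>0$ follows whenever Lemma 9 applies to the reversed system.

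### 5.2 Proof of Theorem 1(b)

Choose $i\le k<j$ attaining $\kappa$. Let $P$ be the orthogonal projection onto $\operatorname{span}(e_i,e_j)\cong\mathbb R^2$, and set $f=f_0\circ P$. This map has the stated regularity.

The projection $P$ maps solutions to solutions and does not increase norms, so $PW_\delta\subset W_\delta$. If $W_\delta$ is a graph near $0$, uniqueness forces its points over the relevant coordinate axis of the plane to lie in the plane. The planar local set is then a graph near $0$ as well.

It therefore suffices to verify (19) for $S=S_i$ and $S'=S_j$. The reversed system is treated identically, since $-H(-t)$ has the same law as $H(t)$.

**A lower bound on the radius.** Let $o_n$ be the sum of the oscillations of $S$ and $S'$ on $[n,n+1]$. Apply Gronwall's inequality to $(e^{S(n)-S(t)}x,\,e^{S'(n)-S'(t)}y)$. For a nonzero solution this gives
$$|\log r(t)-\log r(n)|\le o_n+\|m\|_\infty e^{o_n}\qquad(n\le t\le n+1).$$
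The right sides are independent, identically distributed and integrable. So there is a deterministic $L$ such that, almost surely, every nonzero solution satisfies $r(t)\ge e^{-Lt}$ for all large $t$.

**Large excursions.** Put $\Delta=\mu_i-\mu_j$, and let $\tau_n$ be the first positive time at which $H=-n$. Then $\tau_n/n\to1/\Delta$. For each nonzero solution and all large $n$,
$$\tilde m(r(t))\ge\varepsilon_n:=e^{-1}m(e^{-2Ln/\Delta})\qquad(\tau_n\le t\le\tau_{n+1}).$$
Divergence of the integral in (3) means that $\sum_n\varepsilon_n^\kappa=\infty$.

Put $h_n=1+2\log(1/\varepsilon_n)$, which is at least $1$ for large $n$. Let $\mathcal E_n$ be the event that $H$ does the following in succession:

1. It stays within $\frac12$ of $-n$ on $[\tau_n,\tau_n+1]$.
2. It then reaches $-n+h_n$ before $-n-1$. Call this hitting time $t_n$.
3. It stays within $\frac12$ of $-n+h_n$ on $[t_n,t_n+1]$.

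The event $\mathcal E_n$ depends only on the increments of $H$ between $\tau_n$ and $\tau_{n+1}$. By the strong Markov property, these events are independent.

With $\nu=\kappa/2$, the process $e^{\nu H}$ is a martingale. So the second step has conditional probability at least
$$\frac{e^{\nu/2}-1}{e^{\nu(h_n+1)}-1}.$$
The other two steps have a fixed positive probability. Hence $\mathbb P(\mathcal E_n)\ge c\,\varepsilon_n^\kappa$, and almost surely infinitely many $\mathcal E_n$ occur.

On $\mathcal E_n$, with $s_n=\tau_n$, the left side of (19) is at least $\varepsilon_n^2e^{h_n-1}=1$. Lemma 9 completes the proof. ∎

### 5.3 Proof of Theorem 3(b)

The function $g(t)=\log(1/m(e^{-t}))$ is nondecreasing and tends to infinity. By hypothesis, $\liminf_{t\to\infty}g(t)/t=0$. Starting from $h_0=T_0=1$, we can therefore choose $T_n$ inductively so that
$$h_n:=\max\big(4h_{n-1},\,g(30T_n)\big)\quad\text{satisfies}\quad T_n\ge n2^n(h_n+T_{n-1}).$$
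At each step an interval of values of $T_n$ is available. So we can also make the numbers $1/T_n$, $n\ge1$, rationally independent.

Let $\Omega=\prod_{n\ge1}\mathbb R/T_n\mathbb Z$, with Haar measure and the ergodic flow $\theta_t\omega=(\omega_n+t)_n$. Put
$$V_n(\omega)=\big(h_n-\operatorname{dist}(\omega_n,0)\big)^+,\qquad V=\sup_nV_n.$$
By Borel–Cantelli, almost surely $\operatorname{dist}(\omega_n,0)\ge n(h_n+T_{n-1})$ for all large $n$. For these $n$,
$$V_n(t)=0\qquad\text{whenever }|t|\le(n-1)h_n+nT_{n-1}. \tag{21}$$
In particular, $V_n(t)\le|t|/(n-1)$. So $V(t)$ is finite, $1$-Lipschitz and $o(|t|)$.

Consider (18) with
$$S(t)=t,\qquad S'(t)=-t+8\big(V(t)-V(0)\big).$$
This is a random differential equation whose linear coefficients are bounded by $9$. It satisfies (B$_m$) with constant $B$. Since $V(t)=o(|t|)$, it satisfies (A) with $\alpha=1$ and $\beta=-\frac12$. Every nonzero solution has $r(t)\ge e^{-10|t|}$ for large $|t|$.

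Choose $t_n\in[T_n,2T_n]$ with $V_n(t_n)=h_n$, and put $s_n=t_n-h_n$. By (21), for large $n$ all $V_l$ with $l>n$ vanish on $[-3T_n,3T_n]$. Hence $V(t_n)=h_n$ and $V(s_n)\le h_n/4$. It follows that
$$H(t_n)-H(s_n)\ge-2h_n+6h_n=4h_n.$$
The function $H$ is $10$-Lipschitz. On $[s_n,t_n+1]$ we have
$$\tilde m(r)\ge e^{-1}m(e^{-30T_n})\ge e^{-1-h_n}.$$
So the left side of (19) is at least $e^{2h_n-22}$, which exceeds $1$ for large $n$. Lemma 9 gives the result for $\gamma<0$.

For the reversed system, choose $s_n\in[T_n,2T_n]$ with $V_n(-s_n)=h_n$, and put $t_n=s_n+h_n$. The same estimates hold for $-H(-t)$, which gives the result for $\gamma>0$. ∎
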